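\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathfrak{G}}
\newcommand{\Sch}{\mathfrak{S}}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\net}{net}
\DeclareMathOperator{\LD}{LD}
\DeclareMathOperator{\InSeq}{InSeq}
\DeclareMathOperator{\Conv}{Conv}

\title[From left-degree sequences to Grothendieck polynomials]{From left-degree sequences to Grothendieck polynomials by counting flows}
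\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short elementary proofs of the three main theorems of M\'esz\'aros and St.~Dizier on left-degree polynomials. The invariance of left-degree sequences follows from counting positive integer flows and comparing coefficients in the binomial basis. One exchange argument then shows that left-degree polynomials, and the Grothendieck polynomials of permutations $1\pi'$ with $\pi'$ dominant, have saturated Newton polytopes, and that the Newton polytopes of their homogeneous components are generalized permutahedra.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A reduction tree of a directed acyclic graph $G$ records a way of cutting an associated flow polytope into simplices \cite{prod}. Its leaves are graphs, and they depend on the order in which the cuts are made. Escobar and M\'esz\'aros \cite{EM} found that the indegree sequences of the leaves do not depend on this order when $G$ is a noncrossing tree, and they related these sequences to Grothendieck polynomials.

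M\'esz\'aros and St.~Dizier \cite{MS} proved three theorems on this subject, whose lettering we keep. Theorem \ref{thmA} asserts the invariance for all graphs, multiple edges allowed. Theorem \ref{thmB} says that the resulting left-degree polynomial has the saturated Newton polytope property of Monical, Tokcan, and Yong \cite{MTY}, and that its homogeneous components have generalized permutahedra as Newton polytopes. Theorem \ref{thmC} says the same of a family of Grothendieck polynomials. We reprove all three in full.

In \cite{MS}, Theorem \ref{thmA} is obtained by encoding the leaves of a special reduction tree as arrays, converting the arrays to flows on auxiliary graphs, and matching these flows across a reduction in six cases. An independent proof by Grinberg \cite{Gri} maps the subdivision algebra into a ring of multivariate Laurent series and recovers the degree sequences through two further maps. His argument also covers a deformation of the algebra, which we do not consider. Like Grinberg, we use a quantity that is additive under reductions, but ours is just a number: the count of positive integer flows with net inflow at most $a_v$ at each vertex $v$. For a leaf $L$ this count is $\prod_v\binom{a_v}{\indeg_L(v)}$. Such products are linearly independent functions of $a$, and Theorem \ref{thmA} follows.

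The proof of Theorem \ref{thmB} in \cite{MS} relies on the same arrays, on the integrality of flow polytopes, and on the max-flow min-cut theorem. Theorem \ref{thmC} needs in addition \cite[Theorem 5.3]{EM}, which comes from realizing pipe dream complexes as triangulations of root polytopes. We use none of these. Vandermonde's identity and the definition of a divided difference place both kinds of polynomials in one family, and pushing a unit of flow along a trail gives both theorems.

Our ingredients have a history. The rerouting in Lemma \ref{lem:additive} is the usual subdivision step for flow polytopes, going back to Postnikov and Stanley (see \cite{MM}). The work closest in method is that of M\'esz\'aros and Morales \cite{MM}, who expand a count of flows into binomial coefficients along a reduction tree to prove the Lidskii formulas of Baldoni and Vergne \cite{BV}. A similar link between lattice point counts and degree vectors appears in Postnikov's work \cite[Sections 11--12]{Pos}. Our observation is that for strictly positive flows such an expansion holds along every reduction tree, and determines the degree sequences of the leaves of all dimensions. The exchange techniques of Section \ref{sec4} are standard in discrete convex analysis \cite{Mur}; we include their proofs. For other results on projections of integer flows, see \cite{MSet}.

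Theorem \ref{thmC} has since been generalized. Its support statements were extended to permutations with zero-one Schubert polynomials in \cite{CCMM} and to vexillary permutations in \cite{HMSS}. Recent preprints of Nguyen-Dang and Wang \cite{NW} and of Cid-Ruiz \cite{Cid} treat all permutations by algebraic geometry. We address only the original family.

The paper is organized as follows. Definitions are collected in Section \ref{sec2}. In Section \ref{sec3} we prove Theorem \ref{thmA} and then compute the left-degree polynomial. Sections \ref{sec4} and \ref{sec5} contain the proofs of Theorems \ref{thmB} and \ref{thmC}.

\section{Background information}
\label{sec2}

A \emph{graph} has vertex set $[0,n]=\{0,\ldots,n\}$ and a finite multiset of edges $(i,j)$ with $i<j$, directed from $i$ to $j$. Parallel edges are regarded as distinct. We write $\N=\{0,1,2,\ldots\}$, $[n]=\{1,\ldots,n\}$, and $u_i$ for the standard basis vector indexed by $i$. Vectors are compared coordinatewise, and $|a|$ is the sum of the coordinates of $a$. For integer vectors $a\geq0$ and $\alpha$, put
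\[
\binom{a}{\alpha}=\prod_v\binom{a_v}{\alpha_v},
\]
which is zero unless $0\leq\alpha\leq a$.

\subsection{Reduction Trees}
A \emph{reduction} of $G$ on two edges $(i,j)$ and $(j,k)$ produces three graphs. Each has one new edge $(i,k)$. In $G_1$ the chosen edge $(j,k)$ is deleted, in $G_2$ the chosen edge $(i,j)$ is deleted, and in $G_3$ both are deleted.

A \emph{reduction tree} $\mathcal R$ of $G$ is grown from the root $G$ by giving every reducible node the three children produced by some reduction of it. The tree is finite, since reductions decrease the sum of $n+1-(j-i)$ over the edges $(i,j)$. In a leaf $L$, no vertex has both an incoming and an outgoing edge. The \emph{left-degree sequence} of $L$ is its vector of indegrees $\indeg_L$. We retain the coordinate $\indeg_L(0)=0$, which is omitted in \cite{MS}. The multiset of left-degree sequences of all leaves of $\mathcal R$ is denoted $\InSeq(\mathcal R)$.

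\subsection{Newton Polytopes}
The \emph{support} of a polynomial is the set of exponent vectors of its monomials, and its \emph{Newton polytope} is the convex hull of the support. The polynomial has \emph{saturated Newton polytope} (SNP) if the support contains every integer point of this polytope.

Write $x(I)=\sum_{i\in I}x_i$. A \emph{generalized permutahedron} \cite{Pos} is a polytope of the form
\[
\Pi(z)=\{x\in\R^n\mid x(I)\geq z_I\text{ for all }I\subseteq[n],\text{ and }x([n])=z_{[n]}\},
\]
where $z_\emptyset=0$ and $z$ is \emph{supermodular}: $z_{I\cup J}+z_{I\cap J}\geq z_I+z_J$ for all $I,J\subseteq[n]$.

\section{Positive flows and left-degree sequences}
\label{sec3}

In this section we count one set of flows in two ways. The first count proves the following theorem. The second gives a formula that is needed only for Theorem \ref{thmB}.

\begin{letteredtheorem}[\cite{Gri,MS}]
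\label{thmA}
For every graph $G$, possibly with multiple edges, the multiset $\InSeq(\mathcal R)$ is the same for all reduction trees $\mathcal R$ of $G$.
\end{letteredtheorem}

\subsection{Invariance}
The net inflow of a function $f\colon E(G)\to\Z$ is the vector
\[
\net(f)=\sum_{e=(i,j)\in E(G)}f(e)\,(u_j-u_i).
\]
For $a\in\N^{[0,n]}$, let
\[
N_G(a)=\#\{f\colon E(G)\to\Z_{>0}\mid \net(f)\leq a\}.
\]
This is finite: for $e=(i,j)$, adding the inequalities at the vertices $j,\ldots,n$ gives $f(e)\leq|a|$.

\begin{lemma}
\label{lem:additive}
If a reduction of $G$ produces $G_1,G_2,G_3$, then $N_G=N_{G_1}+N_{G_2}+N_{G_3}$.
\end{lemma}

\begin{proof}
Let a positive flow take the values $p$ and $q$ on the chosen edges $(i,j)$ and $(j,k)$. Subtract $\min(p,q)$ from both, put $\min(p,q)$ on the new edge $(i,k)$, and delete any edge left with value $0$. The result is a positive flow on $G_1$, $G_2$, or $G_3$ according as $p>q$, $p<q$, or $p=q$, and it has the same net inflow. The inverse map adds the value on the new edge back to $(i,j)$ and $(j,k)$.
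\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $L$ be a leaf with left-degree sequence $\alpha$. If $\alpha_v=0$, the inequality $\net(f)_v\leq a_v$ holds automatically. Otherwise $v$ has no outgoing edges, and the inequality asks that the $\alpha_v$ positive integers on the edges into $v$ have sum at most $a_v$. Their partial sums form an arbitrary $\alpha_v$-element subset of $[a_v]$. Hence $N_L(a)=\binom{a}{\alpha}$, and Lemma \ref{lem:additive} gives
\begin{equation}
\label{eq:leaves}
N_G(a)=\sum_{\alpha\in\InSeq(\mathcal R)}\binom{a}{\alpha}\qquad\text{for all }a\in\N^{[0,n]}.
\end{equation}
The functions $a\mapsto\binom{a}{\alpha}$, for $\alpha\geq0$, are linearly independent by triangularity: $\binom{a}{\alpha}$ is $1$ when $a=\alpha$, and is $0$ unless $a\geq\alpha$. So $\InSeq(\mathcal R)$ is determined by $N_G$, which does not involve $\mathcal R$.
\end{proof}

We may therefore write $\LD(G)$ for $\InSeq(\mathcal R)$. The \emph{left-degree polynomial} of $G$ is
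\[
L_G(t)=\sum_{\alpha\in\LD(G)}(-1)^{\#E(G)-|\alpha|}\,t^\alpha\in\Z[t_1,\ldots,t_n].
\]

\begin{example}
For the path with edges $(0,1)$ and $(1,2)$, we count positive integers $p,q$ with $q\leq a_2$ and $p\leq a_1+q$. This gives $N_G(a)=a_1a_2+\binom{a_2}{2}+a_2$, so $L_G=t_1t_2+t_2^2-t_2$.
\end{example}

\subsection{A Formula for Left-Degree Polynomials}
Place $d_v$ units at each vertex $v$. Let each edge carry some units forward, and let it also discard at most one unit from its initial vertex. We record what remains.

\begin{definition}
Fix a graph $G$ and $d\in\N^{[0,n]}$. A \emph{leaky flow} is a pair $(m,\varepsilon)$ with $m\in\N^{E(G)}$ and $\varepsilon\in\{0,1\}^{E(G)}$. Its \emph{remainder} is
\[
r(m,\varepsilon)=d+\sum_{e=(i,j)\in E(G)}\bigl(m_eu_j-(m_e+\varepsilon_e)u_i\bigr),
\]
and it is \emph{admissible} if $r(m,\varepsilon)\geq0$. Set
\[
P_{G,d}(t)=\sum_{(m,\varepsilon)\text{ admissible}}(-1)^{|\varepsilon|}\,t^{r(m,\varepsilon)}.
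\]
\end{definition}

The sum is finite, because for $e=(i,j)$ the inequality $r_0+\cdots+r_i\geq0$ forces $m_e\leq|d|$. No terms cancel, because $|\varepsilon|=|d|-|r|$.

The next statement is equivalent to \cite[Theorem 6.3]{MS}, with $\varepsilon$ the indicator vector of the edge set called $F$ there. Our proof establishes a formula of Lidskii type for $N_G$.

\begin{proposition}
\label{prop:formula}
For every graph $G$, we have $L_G=P_{G,d}$ with $d=\indeg_G$.
\end{proposition}

\begin{proof}
By \eqref{eq:leaves} and linear independence, it is enough to prove
\begin{equation}
\label{eq:leaky}
N_G(a)=\sum_{(m,\varepsilon)}\binom{a}{r(m,\varepsilon)},
\end{equation}
where inadmissible pairs contribute zero. We use two forms of Vandermonde's identity, valid for $b\geq 0$ and positive $f,f_1,\ldots,f_k$:
\begin{align}
\binom{b+f}{\rho}&=\sum_{m\geq0,\ \varepsilon\in\{0,1\}}\binom{b}{\rho-m-\varepsilon}\binom{f-1}{m},\label{eq:V1}\\
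\sum_{f_1+\cdots+f_k\leq b}\ \prod_{s=1}^k\binom{f_s-1}{m_s}&=\binom{b}{k+m_1+\cdots+m_k}.\label{eq:V2}
\end{align}
The first splits a set of size $b+f$ into parts of sizes $b$, $f-1$, and $1$. The second cuts a subset of $[b]$ into successive groups of sizes $m_s+1$, and calls the largest element of the $s$th group $f_1+\cdots+f_s$.

We induct on $n$; for $n=0$ both sides of \eqref{eq:leaky} equal $1$. Let $(i_1,n),\ldots,(i_k,n)$ be the edges into $n$. Obtain $G'$ and $a'$ from $G$ and $a$ by deleting the vertex $n$. Fixing the flow on these $k$ edges first gives
\[
N_G(a)=\sum_{f_1+\cdots+f_k\leq a_n}N_{G'}\Bigl(a'+\sum_s f_su_{i_s}\Bigr).
\]
Expand $N_{G'}$ by induction. Applying \eqref{eq:V1} once for each $s$, and then \eqref{eq:V2}, we find that a leaky flow on $G'$ with remainder $r'$ contributes
\[
\sum_{f_1+\cdots+f_k\leq a_n}\binom{a'+\sum_s f_su_{i_s}}{r'}
=\sum_{(m_s,\varepsilon_s)_{s\in[k]}}\binom{a'}{r'-\sum_s(m_s+\varepsilon_s)u_{i_s}}\binom{a_n}{k+\sum_s m_s}.
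\]
The right side is the sum of $\binom{a}{r(m,\varepsilon)}$ over all extensions of that leaky flow to $G$.
\end{proof}

\section{Exchanges and Newton polytopes of left-degree polynomials}
\label{sec4}

This section is devoted to the following theorem, which we deduce from a property of all the polynomials $P_{G,d}$.

\begin{letteredtheorem}[\cite{MS}]
\label{thmB}
For every graph $G$, the polynomial $L_G$ has SNP. Each nonzero homogeneous component of $L_G$ has SNP, and its Newton polytope is a generalized permutahedron.
\end{letteredtheorem}

\begin{definition}
A finite nonempty set $A$ of integer vectors with equal coordinate sums is \emph{M-convex} if, whenever $a,b\in A$ and $a_i>b_i$, there is a $j$ with $a_j<b_j$ such that
\[
a-u_i+u_j\in A\quad\text{and}\quad b+u_i-u_j\in A.
\]
A polynomial has the \emph{exchange property} if the vectors $(\alpha,-|\alpha|)$, for $\alpha$ in its support, form an M-convex set.
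\end{definition}

Translating a set, negating it, or deleting a constant coordinate does not affect M-convexity.

\begin{proposition}
\label{prop:exchange}
Every polynomial $P_{G,d}$ has the exchange property.
\end{proposition}

\begin{proof}
Add to $G$ a last vertex $*$, together with one edge $(i,*)$ for each edge $(i,j)$ of $G$. View a leaky flow as a single function $h$, equal to $m$ on the old edges and to $\varepsilon$ on the new ones. Then $(d,0)+\net(h)=(r,|d|-|r|)$. We must show that these vectors, for admissible $h$, form an M-convex set. The set is nonempty, as $h=0$ is admissible.

Let admissible $h$ and $h'$ give vectors $a$ and $b$ with $a_i>b_i$. Form a directed multigraph with $|h'(e)-h(e)|$ copies of each edge $e$, reversed if $h'(e)<h(e)$. At a vertex $v$, its indegree minus its outdegree is $b_v-a_v$. Start at $i$ and walk along unused arcs until this is no longer possible. The walk cannot end at $i$, where the outdegree exceeds the indegree. So it ends at a vertex $j$ whose indegree exceeds its outdegree, that is, $a_j<b_j$.

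Let $p(e)$ be the number of copies of $e$ used, counted negatively if they are reversed. Then $\net(p)=u_j-u_i$. On every edge, $h+p$ and $h'-p$ lie between $h$ and $h'$, so they are leaky flows. They give the vectors $a-u_i+u_j$ and $b+u_i-u_j$. These lie between $a$ and $b$ in every coordinate and hence are nonnegative, so both leaky flows are admissible.
\end{proof}

It remains to recall why M-convex sets are the integer points of generalized permutahedra. This is a standard fact \cite[Chapter 4]{Mur}, and we give the usual averaging and greedy arguments.

\begin{lemma}
\label{lem:Mconvex}
If $A\subseteq\Z^n$ is M-convex, then $\Conv(A)$ is a generalized permutahedron whose set of integer points is $A$.
\end{lemma}

\begin{proof}
An integer point $x\in\Conv(A)$ is the average of a finite list of points of $A$, with repetition allowed. Among such lists of a fixed length, take one with the least sum of squared Euclidean norms. If its entries are not all $x$, it has entries $a,b$ with $a_i>x_i>b_i$ for some $i$. Applying the exchange to them preserves the average and lowers the sum by $2(a_i-b_i-1)+2(b_j-a_j-1)>0$, a contradiction. Thus $x\in A$.

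Put $z_I=\min_{a\in A}a(I)$. Order the coordinates in any way, and let $a$ be the lexicographically least point of $A$. We claim that $a(I)=z_I$ for each initial segment $I$. Let $b$ be the lexicographically least point of $A$ with $b(I)=z_I$. If $b\neq a$, then $b_i>a_i$ at the first coordinate $i$ where they differ, so $b-u_i+u_j\in A$ for some later $j$. This point precedes $b$ and its sum over $I$ is no larger, a contradiction.

Taking an order in which $I\cap J$ and $I\cup J$ are initial segments gives
\[
z_{I\cup J}+z_{I\cap J}=a(I)+a(J)\geq z_I+z_J.
\]
Clearly $\Conv(A)\subseteq\Pi(z)$. Conversely, given $c\in\R^n$, renumber the coordinates so that $c_1\geq\cdots\geq c_n$ and take $a$ as above. Every $x\in\Pi(z)$ satisfies
\[
c\cdot x=c_n\,x([n])+\sum_{k<n}(c_k-c_{k+1})\,x([k])\geq c\cdot a.
\]
So no hyperplane separates $x$ from $\Conv(A)$, and $\Conv(A)=\Pi(z)$.
\end{proof}

\begin{corollary}
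\label{cor:newton}
A polynomial with the exchange property has SNP. Each of its nonzero homogeneous components has SNP and has a generalized permutahedron as its Newton polytope.
\end{corollary}

\begin{proof}
The map $\alpha\mapsto(\alpha,-|\alpha|)$ is linear, injective, and takes integer points to integer points, so the first claim follows from Lemma \ref{lem:Mconvex}. An exchange between two vectors with the same last coordinate leaves that coordinate unchanged. Hence the support of each nonzero homogeneous component is M-convex, and Lemma \ref{lem:Mconvex} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Propositions \ref{prop:formula} and \ref{prop:exchange}, $L_G$ has the exchange property. Apply Corollary \ref{cor:newton}.
\end{proof}

\section{Schubert and Grothendieck polynomials via flows on a path}
\label{sec5}

In this section we show that the Grothendieck polynomials in the following theorem are, up to reflecting exponents, the polynomials $P_{G,d}$ of a path.

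\begin{letteredtheorem}[\cite{MS}]
\label{thmC}
Suppose $\pi=1\pi'\in S_{n+1}$, with $\pi'$ a dominant permutation of $\{2,\ldots,n+1\}$. Then $\Gr_\pi$ has SNP. Each nonzero homogeneous component of $\Gr_\pi$, in particular $\Sch_\pi$, has SNP and has a generalized permutahedron as its Newton polytope. Moreover, $\Sch_\pi$ is the sum of $x^\alpha$ over the integer points $\alpha$ of its Newton polytope.
\end{letteredtheorem}

We recall the definitions. Let $s_i$ be the transposition of $i$ and $i+1$, and let $\partial_iF=(F-s_iF)/(x_i-x_{i+1})$. The \emph{Grothendieck polynomials} \cite{LS} of $S_{n+1}$ are determined by $\Gr_{w_0}=x_1^nx_2^{n-1}\cdots x_n$ for the longest permutation $w_0$, and
\[
\Gr_{ws_i}=\partial_i\bigl((1-x_{i+1})\Gr_w\bigr)\qquad\text{whenever }w(i)>w(i+1).
\]
The \emph{Schubert polynomial} $\Sch_w$ is the lowest degree component of $\Gr_w$. The pipe dream sum used in \cite{MS} agrees with $\Gr_w$ up to the signs of the higher components \cite{FK}, which play no role in Theorem \ref{thmC}.

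The \emph{code} $c$ of $w$ is given by $c_i=\#\{j>i\mid w(j)<w(i)\}$. A permutation is \emph{dominant} if its code is weakly decreasing, or equivalently if it avoids the pattern $132$. The following fact is classical.

\begin{lemma}
\label{lem:dominant}
If $w$ is dominant with code $c$, then $\Gr_w=x^c$.
\end{lemma}

\begin{proof}
If $c$ is strictly decreasing, then $w=w_0$. Otherwise, take the least $i$ with $c_i=c_{i+1}$. Then $w(i)<w(i+1)$, and $ws_i$ is dominant with code $c+u_i$. By downward induction on $|c|$, we get $\Gr_w=\partial_i((1-x_{i+1})x_ix^c)=x^c$.
\end{proof}

Fix $\pi=1\pi'$ as in Theorem \ref{thmC}, with $n\geq1$, and let $\lambda_1\geq\cdots\geq\lambda_n$ be the code of the word $\pi'$. Define vectors in $\N^{n+1}$ by
\[
\lambda=(\lambda_1,\lambda_2,\ldots,\lambda_n,0),\qquad g=(\lambda_1,\lambda_1,\lambda_2,\ldots,\lambda_n),\qquad d=g-\lambda.
\]
Let $Q$ be the directed path $n+1\to n\to\cdots\to1$. After renaming its vertices, $Q$ is a graph in the sense of Section \ref{sec2}. The next formula takes the place of \cite[Theorem 5.3]{EM}.

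\begin{proposition}
\label{prop:path}
We have $\Gr_\pi=x^g\,P_{Q,d}(x_1^{-1},\ldots,x_{n+1}^{-1})$.
\end{proposition}

\begin{proof}
Let $w_i$ be obtained by inserting the letter $1$ into $\pi'$ at position $i$, so that $w_1=\pi$ and $w_i=w_{i+1}s_i$. The permutation $w_{n+1}$ is dominant, and $\Gr_{w_{n+1}}=x_1\cdots x_n\,x^\lambda$ by Lemma \ref{lem:dominant}. Since $\partial_i$ commutes with multiplication by $x_1\cdots x_{i-1}$, it follows that $\Gr_\pi$ arises from $x^\lambda$ by applying
\[
F\mapsto\partial_i\bigl((1-x_{i+1})x_iF\bigr)\qquad\text{for }i=n,n-1,\ldots,1\text{ in turn}.
\]
For a monomial $x^c$ with $c_i\geq c_{i+1}$, summing a finite geometric series gives
\begin{equation}
\label{eq:step}
\partial_i\bigl((1-x_{i+1})x_ix^c\bigr)=\sum_{\substack{m\geq0,\ \varepsilon\in\{0,1\}\\ c_{i+1}+m+\varepsilon\leq c_i}}(-1)^\varepsilon\,x^{c-mu_i+(m+\varepsilon)u_{i+1}}.
\end{equation}
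Before step $i$, the exponent of $x_i$ is still $\lambda_i$, and that of $x_{i+1}$ can only have decreased from $\lambda_{i+1}\leq\lambda_i$. So \eqref{eq:step} applies at every step. After step $i$, the exponent of $x_{i+1}$ never changes. Therefore $\Gr_\pi$ is the sum of $(-1)^{|\varepsilon|}x^c$ over those $m\in\N^n$ and $\varepsilon\in\{0,1\}^n$ for which
\[
c=\lambda-\sum_{i=1}^n\bigl(m_iu_i-(m_i+\varepsilon_i)u_{i+1}\bigr)
\]
satisfies $c_{i+1}\leq\lambda_i$ for all $i\in[n]$. Assign $(m_i,\varepsilon_i)$ to the edge $i+1\to i$ of $Q$. The remainder is $r=g-c$, so $r_1=m_1\geq0$ and $r_{i+1}=\lambda_i-c_{i+1}$. The condition on $c$ is thus exactly admissibility.
\end{proof}

\begin{example}
For $\pi=132$ we have $g=(1,1,0)$ and $d=(0,1,0)$. The one unit at vertex $2$ stays, moves to vertex $1$, or is discarded. Hence $P_{Q,d}=t_2+t_1-1$ and $\Gr_{132}=x_1+x_2-x_1x_2$.
\end{example}

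\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{prop:path}, the support of $\Gr_\pi$ is the image of the support of $P_{Q,d}$ under $r\mapsto g-r$. So $\Gr_\pi$ has the exchange property by Proposition \ref{prop:exchange}, and Corollary \ref{cor:newton} gives every claim but the last. The terms of $\Sch_\pi$ are those with $\varepsilon=0$. Their exponents $\lambda-\sum_i m_i(u_i-u_{i+1})$ are distinct, since the vectors $u_i-u_{i+1}$ are linearly independent. Thus every nonzero coefficient of $\Sch_\pi$ is $1$, and the last claim follows from SNP.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} W.~Baldoni and M.~Vergne, \emph{Kostant partitions functions and flow polytopes}, Transform. Groups \textbf{13} (2008), 447--469.

\bibitem{CCMM} F.~Castillo, Y.~Cid-Ruiz, F.~Mohammadi, and J.~Monta\~no, \emph{K-polynomials of multiplicity-free varieties}, arXiv:2212.13091.

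\bibitem{Cid} Y.~Cid-Ruiz, \emph{On the support of double Grothendieck polynomials}, arXiv:2609.30675.

\bibitem{EM} L.~Escobar and K.~M\'esz\'aros, \emph{Subword complexes via triangulations of root polytopes}, Algebr. Comb. \textbf{1} (2018), 395--414.

\bibitem{FK} S.~Fomin and A.~N.~Kirillov, \emph{Grothendieck polynomials and the Yang--Baxter equation}, Proceedings of the 6th Conference on Formal Power Series and Algebraic Combinatorics, DIMACS, 1994, 183--190.

\bibitem{Gri} D.~Grinberg, \emph{$t$-Unique reductions for M\'esz\'aros's subdivision algebra}, SIGMA \textbf{14} (2018), Paper 078.

\bibitem{HMSS} E.~S.~Hafner, K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier, \emph{M-convexity of vexillary Grothendieck polynomials via bubbling}, SIAM J. Discrete Math. \textbf{38} (2024); arXiv:2306.08597.

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 629--633.

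\bibitem{prod} K.~M\'esz\'aros, \emph{Product formulas for volumes of flow polytopes}, Proc. Amer. Math. Soc. \textbf{143} (2015), 937--954.

\bibitem{MM} K.~M\'esz\'aros and A.~H.~Morales, \emph{Volumes and Ehrhart polynomials of flow polytopes}, Math. Z. \textbf{293} (2019), 1369--1401.

\bibitem{MSet} K.~M\'esz\'aros and L.~Setiabrata, \emph{Lorentzian polynomials from polytope projections}, arXiv:1912.01651.

\bibitem{MS} K.~M\'esz\'aros and A.~St.~Dizier, \emph{From generalized permutahedra to Grothendieck polynomials via flow polytopes}, Algebr. Comb. \textbf{3} (2020), 1197--1229; arXiv:1705.02418.

\bibitem{MTY} C.~Monical, N.~Tokcan, and A.~Yong, \emph{Newton polytopes in algebraic combinatorics}, Selecta Math. (N.S.) \textbf{25} (2019), Paper 66.

\bibitem{Mur} K.~Murota, \emph{Discrete Convex Analysis}, SIAM, Philadelphia, 2003.

\bibitem{NW} K.-H.~Nguyen-Dang and Z.~Wang, \emph{Chern flow and Chern moment algebras}, arXiv:2609.02850.

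\bibitem{Pos} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), no.~6, 1026--1106.

\end{thebibliography}

\end{document}
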